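# Breathers of the Boussinesq equation with cubic and quartic anharmonicity and their quasiclassical quantization

Claude

*Autonomous unpublished manuscript*

## Abstract

The Boussinesq breather, its emergence from the localized mode of the kink, and its quasiclassical spectrum are known for the integrable equation, which corresponds to a purely cubic anharmonicity. We prove that none of them requires integrability. When a positive quartic anharmonicity of any size is added, exact exponentially localized breathers exist for all velocities and periods of the Tajiri–Murakami solution, and in a strictly larger domain. For a purely quartic anharmonicity they also exist without a kink, at any velocity. For an arbitrary smooth potential, breathers branch off every kink that satisfies one integral inequality. For the hard quartic potential we construct breathers with prescribed velocity and adiabatic invariant, obtain their spectrum as a Legendre transform of the least action, and derive the Hamiltonian equations. The spectrum is found explicitly for small values of the invariant.

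## Introduction

The picture of a breather as a self-localized vibration of a general anharmonic medium goes back to the asymptotic method of A.M. Kosevich and A.S. Kovalev [1]. An asymptotic series, however, need not represent an exact solution. In continuum models the higher harmonics usually fall into the continuous spectrum and carry energy away, as H. Segur and M.D. Kruskal found for the $\varphi^4$ model [2]. Lattices behave differently because their spectrum is bounded [3].

We consider a one-dimensional crystal in the long-wavelength limit. Its dimensionless energy and equation of motion are

$$E=\int_{-\infty}^{\infty}dx\left\{\tfrac12\varphi_t^2+\tfrac12\varphi_x^2-\tfrac12\varphi_{xx}^2+F(\varphi_x)\right\},\tag{1}$$

$$\varphi_{tt}-\varphi_{xx}-\varphi_{xxxx}-[f(\varphi_x)]_x=0,\qquad f=F',\tag{2}$$

where $F$ is smooth and $F(0)=f(0)=f'(0)=0$. The cubic and quartic terms of the interatomic potential give

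$$f(w)=aw^2+bw^3,\tag{3}$$

which is the continuum version of the Fermi–Pasta–Ulam $\alpha+\beta$ chain.

For $b=0$, Eq. (2) is the integrable Boussinesq equation [4,5]. Its breather was found by M. Tajiri and Y. Murakami [6], and C. Charlier and J. Lenells included it in the inverse scattering scheme [7]. M.M. Bogdan and O.V. Charkina [8] determined its existence boundary, showed that it emerges from a localized mode of the kink, and obtained its quasiclassical spectrum and Hamiltonian equations. In terms of the velocity $V$ and the frequency $\nu$ in the moving frame, their existence domain for right-moving breathers is

$$V>1,\qquad \nu_*(V)<\nu<\nu_0(V),\tag{4}$$

$$\nu_*(V)=\max_{0\le q\le1}\left(|V|q+q\sqrt{1-q^2}\right),\qquad \nu_0(V)=\sqrt3\left(V^2-\tfrac14\right).\tag{5}$$

These results rest on explicit solutions. For $b\neq0$ the equation is regarded as non-integrable, and to our knowledge only approximate breathers have been constructed (see the discussion in [8]). The construction of breathers from kink modes in non-integrable equations was suggested in [8] as a direction for further work.

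In the present paper we construct such breathers as exact solutions of Eq. (2) and quantize them. The mechanism is that the real part of the dispersion curve is bounded, so that all harmonics can avoid it at once. We show that the whole domain (4) survives for every $b>0$, that the emergence from the kink mode occurs for general $f$, and that every value of the adiabatic invariant is realized.

Several tools are borrowed. Function spaces of the type used below appear in the theory of Kadomtsev–Petviashvili solitary waves [9], where transversely periodic waves are known to branch off line solitons [10]. Our problem differs by an indefinite term proportional to $V\nu$. The dependence of ground states on a periodic variable was studied for the nonlinear Schrödinger equation in [11], and solutions with a prescribed invariant were obtained from the least action in [12]. We also use the weak-coupling argument [13] and the positivity of Fourier transforms [14].

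## The absence of resonances in the moving reference frame

Put $\xi=x-Vt$ and $\theta=\nu t$. By a *breather* we mean a smooth solution $\varphi(\xi,\theta)$ of Eq. (2) that is $2\pi$-periodic and not constant in $\theta$, and for which $\varphi_\xi$, $\varphi_\theta$ and all their derivatives decay exponentially as $|\xi|\to\infty$. It contains a kink if the limits of $\varphi$ at $\xi=\pm\infty$ differ.

We write $\langle u\rangle=(2\pi)^{-1}\iint u\,d\xi\,d\theta$ and $\|u\|_r=\langle|u|^r\rangle^{1/r}$. The letters $c$ and $C$ denote positive constants. The deformation $w=\varphi_\xi$ is expanded in the waves $e^{i(k\xi-n\theta)}$, with amplitudes normalized by $\langle w^2\rangle=\sum_n\int|\hat w_n(k)|^2dk$. Equation (2) becomes

$$Mw=f(w),\qquad m_n(k)=\left(V+\frac{n\nu}{k}\right)^2-1+k^2,\tag{6}$$

where $M$ multiplies $\hat w_n(k)$ by $m_n(k)$.

A real zero of $m_n$ is a resonance with the linear waves $\omega(k)=|k|\sqrt{1-k^2}$, $|k|\le1$. If $\nu>\nu_*$ and $n\ne0$, then $|n\nu+Vk|\ge\nu-|V||k|>\omega(k)$ for $|k|\le1$. Hence $m_n(k)>0$ for all $k$.

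The function maximized in Eq. (5) is strictly concave. Its maximum is at $q=\sin\beta$, where

$$|V|=-\frac{\cos2\beta}{\cos\beta},\qquad \nu_*=\frac{\sin^3\beta}{\cos\beta},\qquad \frac\pi4\le\beta<\frac\pi2 .\tag{7}$$

For $V>0$ and $\nu=\nu_*$, the only zero of $m_1$ is the double zero $k_*=-\sin\beta$, and $\omega'(k_*)=V$.

To verify Eq. (4), recall that in [8]

$$|V|=-\frac{\cosh\alpha\cos2\tilde\beta}{\cos\tilde\beta},\qquad \nu=\tan\tilde\beta\,(\cosh^2\alpha-\cos^2\tilde\beta),$$

with $\alpha>0$ and $\pi/3<\tilde\beta<\pi/2$. At fixed $V$ this gives $\nu=\frac12\sin2\tilde\beta\,(V^2/\cos^22\tilde\beta-1)$. This function decreases from $\nu_0$ at $\tilde\beta=\pi/3$ to $\nu_*$ at $\tilde\beta=\beta$, where $\alpha=0$.

The zero harmonic has $m_0=V^2-1+k^2$. Thus there are no resonances in the following two situations.

**Case I.** $V>1$ and $\nu>\nu_*$, with all harmonics allowed. We put $K=\sqrt{V^2-1}$.

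**Case II.** $f=bw^3$ with $b>0$, $V$ is arbitrary, and $\nu>\nu_*$. Only odd $n$ are allowed, that is, $w(\xi,\theta+\pi)=-w(\xi,\theta)$. The nonlinearity preserves this symmetry.

In both cases, for the allowed harmonics,

$$c\left(1+k^2+\frac{n^2\nu^2}{k^2}\right)\le m_n(k)\le C\left(1+k^2+\frac{n^2\nu^2}{k^2}\right).\tag{8}$$

The constants are uniform when $V$ lies in a compact subset of its range and $\nu-\nu_*$ is bounded away from zero. The upper bound is obvious. With $z=n\nu/k$ we have $m_n\ge z^2/2+k^2-V^2-1$, which gives the lower bound outside a large disc $z^2+k^2\le R^2$. Inside the disc either $n=0$, or $|n|\nu\le R^2$ and $\nu/R\le|k|\le R$. There the bound follows from positivity and compactness.

Consequently, $Q(w)=\langle wMw\rangle$ is the squared norm of a Hilbert space $X$ of real functions, and $X$ does not depend on $V$ and $\nu$ within each case. For $n\neq0$, Eq. (8) gives $\int m_n^{-p}dk\le C|n\nu|^{1/2-p}$. Therefore $1/m$ belongs to $L^p$ in the variables $(n,k)$ for every $p>3/2$. The Hausdorff–Young and Hölder inequalities then yield

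$$\|w\|_r^2\le C\,\|1/m\|_{r/(r-2)}\;Q(w),\qquad 2\le r<6.\tag{9}$$

Let $\Pi_R$ be the projection onto $|n|,|k|\le R$. The same estimate applied to the remaining Fourier components gives

$$\|w-\Pi_Rw\|_r^2\le\epsilon_R\,Q(w),\qquad \epsilon_R\to0\ \text{ as } R\to\infty .\tag{10}$$

The value of $\Pi_Rw$ at a point is a bounded linear functional on $X$, with a norm independent of the point. Hence weak convergence in $X$ implies convergence in $L^r$ on bounded sets.

We next show that, if $|f(w)|\le C(w^2+|w|^3)$, every solution $w\in X$ of Eq. (6) is smooth and exponentially localized. By Eq. (9), $f(w)\in L^{7/4}$, so its Fourier transform is in $L^{7/3}$. Since $1/m\in L^{7/4}$, the function $\hat w$ is integrable. Thus $w$ is bounded and tends to zero at infinity. Further, $m_n\ge c(1+|k|+|n|)$, so $M^{-1}$ gains one derivative, and by induction $w$ belongs to all Sobolev spaces.

For $n\ne0$, the polynomial $k^2m_n(k)$ is at least $c(n^2+k^4)$ on the real axis. Under the shift $k\to k+i\eta$ with small $\eta$ it changes by at most $C|\eta|(n^2+k^4)$. Therefore all the allowed $1/m_n$ are analytic and uniformly bounded in a common strip. It follows that $M^{-1}$ is bounded in $L^2$ with the weight $\cosh\eta\xi$ for small $\eta>0$.

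Write $f(w)=(h_1+h_2)w$, where $h_1$ is $f(w)/w$ cut off to a large interval of $\xi$, so that $h_2$ is uniformly small. The series

$$w=\sum_{j\ge0}(M^{-1}h_2)^jM^{-1}h_1w$$

converges both in $L^2$ and in the weighted space. Interpolation with the Sobolev norms gives exponential decay of all derivatives of $w$.

Finally, $Q(w)<\infty$ forces $\hat w_n(0)=0$ for $n\neq0$. Hence, for $\varphi=\int_{-\infty}^\xi w\,d\xi$, the derivative $\varphi_\theta$ decays at both ends. The left-hand side of Eq. (2) has zero $\xi$-derivative and vanishes at $-\infty$, so it is zero. Thus *every solution $w\in X$ of Eq. (6) that depends on $\theta$ is a breather*. In Case II it contains no kink, because $\int w\,d\xi=0$.

## The kink and its external localized mode

A kink with velocity $V>1$ corresponds to a nonzero decaying solution of $w_K''=K^2w_K-f(w_K)$. After a translation it is even. It has one sign and decays exponentially. A small addition $\mathrm{Re}\,[\psi(\xi)e^{-i\theta}]$ obeys

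$$L_\nu\psi\equiv\left[m_1(-i\partial_\xi)-W\right]\psi=0,\qquad W=f'(w_K).\tag{11}$$

Let $\ell_\nu(\psi)=\int\bar\psi L_\nu\psi\,d\xi$, and suppose that

$$\int_{-\infty}^\infty W\,d\xi>0.\tag{12}$$

Take $\nu=\nu_*+\varepsilon^2$ and $\psi=e^{ik_*\xi}A(\varepsilon\xi)$, where $A(0)=1$ and $A$ has a smooth compactly supported Fourier transform. On the spectrum of $\psi$ we have $m_1=O(\varepsilon^2)$, while $\int|\psi|^2d\xi=O(1/\varepsilon)$. Hence $\ell_\nu(\psi)\to-\int W\,d\xi<0$ as $\varepsilon\to0$. For large $\nu$, on the other hand, $\ell_\nu$ is positive because $m_1\ge c\nu$.

Define $\nu_K$ as the supremum of the frequencies $\nu>\nu_*$ for which $\ell_\nu$ takes a negative value. Then $\nu_*<\nu_K<\infty$. By continuity in $\nu$, the form $\ell_{\nu_K}$ is nonnegative but not coercive. The term with $W$ is a compact perturbation, so $L_{\nu_K}$ has a null vector. This is a localized mode lying above the continuous spectrum, an *external* mode in the terminology of [8].

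Condition (12) holds for every integer power $f=w^j$, $j\ge2$, because then $W>0$. It also holds for every kink of the model (3). Indeed, the first integral $w_K'^2=K^2w_K^2-\frac23aw_K^3-\frac12bw_K^4$ gives

$$w_K=\frac{3K^2}{a\pm\sqrt{a^2+\frac92bK^2}\,\cosh K\xi},\qquad W=-6\left(\ln|w_K|\right)'',\tag{13}$$

where only the regular solutions are retained. Therefore $\int W\,d\xi=12K$ for all $a$ and $b$.

For $b\ge0$ much more can be said. Consider first $b=0$. Then $W=W_0=12\kappa^2u^2$, where $\kappa=K/2$ and $u=\operatorname{sech}\kappa\xi$. Take

$$\psi=-h'',\qquad h=e^{-iq\xi}u,\qquad 2q(q^2+\kappa^2)=\nu V,\tag{14}$$

where the last equation determines a unique $q>0$. Equation (11) gives

$$L_\nu\psi=h''''+(12\kappa^2u^2-4\kappa^2)h''-2i\nu Vh'+\nu^2h .$$

We use the identities

$$u''=\kappa^2(u-2u^3),\qquad u'''=\kappa^2u'(1-6u^2),\qquad u''''=\kappa^4(u-20u^3+24u^5).$$

The terms with $u^3$, $u^5$ and $u^2u'$ cancel, and there remains

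$$e^{iq\xi}L_\nu\psi=\left[q^4-2q^2\kappa^2-3\kappa^4-2\nu Vq+\nu^2\right]u+2i\left[2q(q^2+\kappa^2)-\nu V\right]u'.$$

By the choice of $q$ the second bracket vanishes and the first one factorizes. Multiplying by $\bar\psi$ and integrating, we obtain

$$\ell_\nu(\psi)=(q^2+\kappa^2)^2\left(\frac{4q^2}{V^2}-3\right)\int_{-\infty}^\infty|h'|^2d\xi .\tag{15}$$

This is negative precisely when $q<\sqrt3V/2$, that is, when $\nu<\nu_0(V)$. At $\nu=\nu_0$ the function (14) is the exact mode found in [8].

Now let $b>0$. For either sign in Eq. (13), $1/w_K$ is proportional to

$$\cosh K\xi+\cos\zeta=2\cosh\frac{K\xi+i\zeta}2\cosh\frac{K\xi-i\zeta}2$$

with some $0<\zeta<\pi$. Hence $W$ is the half-sum of the functions $W_0(\xi\pm i\zeta/K)$. The poles of $W_0$ nearest to the real axis are at $\pm i\pi/K$, so a shift of the contour gives

$$\int(W-W_0)\,e^{-ik\xi}d\xi=\frac{12\pi k}{\sinh(\pi k/K)}\left(\cosh\frac{\zeta k}{K}-1\right)>0,\qquad k\ne0.\tag{16}$$

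The Fourier transform of the function (14) is a positive multiple of $k^2\operatorname{sech}[\pi(k+q)/2\kappa]$. Therefore $\int(W-W_0)|\psi|^2d\xi>0$, and $\ell_\nu(\psi)$ is strictly smaller than the right-hand side of Eq. (15).

Thus, *for $b\ge0$ and for every kink, $\ell_\nu$ takes negative values throughout the domain (4). For $b>0$ it also does so at $\nu=\nu_0$ and, by continuity, slightly above it.*

## The breathers and their emergence from the kink localized mode

Solutions of Eq. (6) are the critical points of the Lagrangian averaged over a period,

$$S(w)=\tfrac12Q(w)-\langle F(w)\rangle ,\tag{17}$$

which we call the action.

We begin with an arbitrary smooth $f$ and a kink satisfying Eq. (12). We use the following theorem (Theorem 2.1 of [15] in the essentially positive case). Let a continuous family of $C^2$ functionals on a separable Hilbert space, with the parameter in an interval, have a common critical point. Let the Hessians at this point be compact perturbations of positive definite operators. If the Hessians at the ends of the interval are invertible and have different numbers of negative eigenvalues, then other critical points bifurcate from the given one inside the interval.

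Replace $f$ by a smooth compactly supported function that agrees with it near the closure of the range of $w_K$. By Eq. (9), $S$ is then of class $C^2$. Restrict it to functions with $w(-\xi,-\theta)=w(\xi,\theta)$, that is, with real $\hat w$. Both $M$ and $f$ preserve this symmetry, so critical points of the restriction solve Eq. (6).

The Hessian at $w_K$ is a compact perturbation of $Q$ and splits over the harmonics.

- The block $n=0$ is $-\partial_\xi^2+K^2-W$ on even functions. It does not depend on $\nu$. It is invertible, since the only decaying null solution $w_K'$ is odd.
- The block $n\ge1$ is $L_{n\nu}$ on functions with real Fourier transform. Since $W$ is even, $L_{n\nu}$ is real in the Fourier representation, so no negative direction is lost by this restriction.

The Hessian is a polynomial in $\nu$ and is invertible for large $\nu$. By the analytic Fredholm theorem it is invertible outside a discrete subset of $(\nu_*,\infty)$. For $\nu>\nu_K$ the blocks $n\ge1$ have no negative directions. Arbitrarily close to $\nu_K$ from below there are open intervals on which $L_\nu$ has one. The theorem therefore applies on arbitrarily short intervals around $\nu_K$. It gives solutions $w_j\neq w_K$ with frequencies $\nu_j\to\nu_K$ and $w_j\to w_K$ in $X$.

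Since $w_j-w_K=M^{-1}[f(w_j)-f(w_K)]$ and $1/m\in L^2$, the convergence is uniform. Hence the cutoff of $f$ is irrelevant for large $j$. The functions $v_j=(w_j-w_K)/\|w_j-w_K\|_2$ satisfy $v_j=M^{-1}Wv_j+o(1)$ in $L^2$. The operator $M^{-1}W$ is compact and depends continuously on $\nu$. So a subsequence converges to a nonzero null vector of the Hessian at $\nu_K$. This vector has no zero harmonic, and therefore $w_j$ depends on $\theta$. We have proved the following.

**Result 1.** *For any smooth $f$, every kink with $V>1$ that satisfies Eq. (12) has a localized mode with a frequency $\nu_K>\nu_*(V)$. There are exact breathers of velocity $V$ that converge uniformly to the kink while their frequencies tend to $\nu_K$. Their normalized deviation from the kink converges to a localized solution of the linearized equation. This applies to all integer powers and to all kinks of the model (3), for either sign of $b$. If $b>0$, then $\nu_K>\nu_0(V)$.*

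We now turn to breathers of finite amplitude. From here on $f$ is given by Eq. (3) with $b\ge0$ and $(a,b)\ne(0,0)$. The change $\varphi\to-\varphi$ allows us to take $a\ge0$. Introduce the Nehari set and the least action,

$$\mathcal N=\left\{w\in X\setminus\{0\}:\ J(w)\equiv Q-a\langle w^3\rangle-b\langle w^4\rangle=0\right\},\qquad \Sigma(V,\nu)=\inf_{\mathcal N}S .\tag{18}$$

On $\mathcal N$ we have

$$S=\tfrac16Q+\tfrac1{12}b\langle w^4\rangle,\qquad J'(w)w=-Q-b\langle w^4\rangle .\tag{19}$$

A ray $sw$, $s>0$, either meets $\mathcal N$ once, at a nondegenerate maximum of $S(sw)$, or misses it, and then $S(sw)\to+\infty$. Thus $\mathcal N$ is nonempty and $\Sigma=\inf_{w\ne0}\sup_{s>0}S(sw)$. Equation (9) gives, on $\mathcal N$,

$$1\le C\left(\|1/m\|_3^{3/2}\,Q^{1/2}+\|1/m\|_2^2\,Q\right),\tag{20}$$

where the first term is absent if $a=0$. Hence $Q\ge c$ on $\mathcal N$, and $\Sigma>0$.

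The infimum is attained. Ekeland's variational principle provides a minimizing sequence with $S'(w_j)-\Lambda_jJ'(w_j)\to0$ for some numbers $\Lambda_j$. It is bounded by Eq. (19). Applying this relation to $w_j$ gives $\Lambda_j\to0$, so $S'(w_j)\to0$.

Since $J(w_j)=0$ and $Q(w_j)\ge c$, the norm $\|w_j\|_r$ stays away from zero along a subsequence, for $r=3$ or $r=4$. By Eq. (10) the same holds for $\|\Pi_Rw_j\|_r$ with a fixed large $R$. The inequality $\|u\|_r^r\le\|u\|_\infty^{r-2}\|u\|_2^2$ then shows that $\sup|\Pi_Rw_j|\ge c$. After translations in $\xi$ and $\theta$, a subsequence therefore has a nonzero weak limit $w$.

Local convergence in $L^3$ and $L^4$ gives $S'(w)=0$, so $w\in\mathcal N$. Both terms of $S$ in Eq. (19) are weakly lower semicontinuous, so $S(w)=\Sigma$. The argument with the multiplier also shows that every minimizer solves Eq. (6).

In Case II a minimizer automatically depends on $\theta$. In Case I, suppose that it does not. Then it is a kink, and $J'(w_K)$ vanishes on every function $v=\mathrm{Re}\,[\psi e^{-i\theta}]$. Such a $v$ is tangent to $\mathcal N$, and minimality requires $S''(w_K)[v,v]=\frac12\ell_\nu(\psi)\ge0$ for all $\psi$. This contradicts the last statement of the preceding section.

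**Result 2.** *Let $b\ge0$. At every point of the domain (4), each minimizer of the problem (18) is an exact breather of velocity $V$ and period $2\pi/\nu$, and minimizers exist. If $b>0$, the same holds for $\nu_*(V)<\nu<\nu_1(V)$ with some $\nu_1(V)>\nu_0(V)$. If $a=0$, there are also breathers without a kink for every real $V$ and every $\nu>\nu_*(V)$. In particular, there are standing breathers for all $\nu>1/2$.*

## Integrals of motion and the quasiclassical spectrum

As in [8], the field momentum is $P=-\langle\varphi_t\varphi_x\rangle$ and the adiabatic invariant is $N=\langle\varphi_t\varphi_\theta\rangle$. Here $\varphi_t=\nu\varphi_\theta-V\varphi_\xi$. In Fourier variables,

$$P=\sum_n\int\frac{n\nu+Vk}{k}|\hat w_n|^2dk=\frac{\partial S}{\partial V},\qquad N=\sum_n\int\frac{n(n\nu+Vk)}{k^2}|\hat w_n|^2dk=\frac{\partial S}{\partial\nu},\tag{21}$$

where the derivatives are taken at fixed $w$. Since $\langle\varphi_t^2\rangle=VP+\nu N$, the energy is

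$$E=VP+\nu N-S.\tag{22}$$

The Bohr–Sommerfeld rule requires $N$ to be an integer multiple of the dimensionless Planck constant $\gamma$, with $N$ computed over the *shortest* period. We must therefore produce breathers with a prescribed $N$ and control their shortest period. For this we need three properties of $\Sigma$.

First, $\Sigma$ is locally Lipschitz. If $\tilde Q\le\tau Q$ with $\tau\ge1$, then the corresponding action satisfies $\tilde S(\tau sw)\le\tau^3S(sw)$, and hence $\tilde\Sigma\le\tau^3\Sigma$. By Eq. (8), a small change $\Delta$ of $(V,\nu)$ changes $Q$ by a factor $1+O(|\Delta|)$.

Second, Eqs. (8), (19) and (20) bound $\Sigma$ from below. At fixed $V$ it stays away from zero as long as $\nu-\nu_*$ does. In Case II we have $\|1/m\|_2^2\le C\nu^{-3/2}$ for large $\nu$, so

$$\Sigma\ge c\,\nu^{3/2}.\tag{23}$$

In Case I with $V\ge2$ and $\nu\ge V^2$, we have $4\nu/V^2\ge4>\nu_*(2)$ and

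$$m_n(k;V,\nu)\ge\tfrac14V^2\,m_n\!\left(2k/V;\,2,\,4\nu/V^2\right).$$

This gives $\|1/m\|_p^p\le CV^{1-2p}$. Since $\nu_0\ge V^2$, Eq. (20) yields

$$\Sigma\ge cV^3\qquad(V\ge2,\ \nu\ge\nu_0).\tag{24}$$

Third, we find $\Sigma$ near the edge of the spectrum. Let $V>0$ and $\delta=\nu-\nu_*=\varepsilon^2\to0$. Near $k_*$,

$$m_1(k)=\left[\lambda\delta+\mu(k-k_*)^2\right]\left[1+O(\delta+|k-k_*|)\right],\qquad \lambda=2\cot\beta,\quad \mu=\frac{1+2\cos^2\beta}{\cos^2\beta}.$$

In addition, $m_0(0)=K^2$ and $m_2(2k_*)\to3\sin^2\beta$. We shall prove that

$$\Sigma=\frac{2\lambda^{3/2}\mu^{1/2}}{3g}\,\delta^{3/2}\,[1+o(1)],\qquad g=\frac{a^2}{K^2}+\frac{a^2}{6\sin^2\beta}+\frac{3b}4 .\tag{25}$$

In Case II all terms containing $a$ are omitted. We use the sharp one-dimensional inequality [16]

$$\left[\int\left(\lambda|A|^2+\mu|A'|^2\right)dy\right]^2\ge\tfrac{16}3\lambda^{3/2}\mu^{1/2}\int|A|^4dy,\tag{26}$$

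which holds for all $\lambda,\mu>0$, with equality for $A=\operatorname{sech}(y\sqrt{\lambda/\mu})$.

For the upper bound, put $\chi=k_*\xi-\theta$ and take

$$w=\varepsilon A(\varepsilon\xi)\cos\chi+\varepsilon^2aA^2(\varepsilon\xi)\left[\frac1{2K^2}+\frac{\cos2\chi}{6\sin^2\beta}\right],$$

where $A$ is real and has a smooth compactly supported Fourier transform. The coefficients of the polynomial $\varepsilon^{-3}S(sw)$ converge to those of $\frac12s^2(I_1+I_2)-s^3I_2-s^4I_3$, where

$$I_1=\frac12\int(\lambda A^2+\mu A'^2)\,dy,\quad I_2=\left(\frac{a^2}{4K^2}+\frac{a^2}{24\sin^2\beta}\right)\int A^4dy,\quad I_3=\frac{3b}{32}\int A^4dy.$$

Normalize $A$ so that $I_1=2I_2+4I_3=\frac12g\int A^4dy$. The maximum is then at $s=1$ and equals $I_1/4$. Letting $A$ approach an extremal of Eq. (26) gives the upper bound in Eq. (25). This bound also holds at $V=0$.

For the lower bound, let $w$ be a minimizer, so that $Q\le6\Sigma\le C\varepsilon^3$. Write $w=w_1+w_2$, where $w_1=\mathrm{Re}\,[A(\xi)e^{i\chi}]$ contains the components with $n=\pm1$ and $|k\mp k_*|<\rho$. Here $\rho$ is small and fixed. Put $Q_i=Q(w_i)$. On the spectrum of $w_2$ the bound (8) is uniform as $\delta\to0$. Hence

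$$\|w_2\|_r^2\le CQ\quad(2\le r\le4),\qquad \|w_1\|_2^2\le CQ/\varepsilon^2,\qquad \|w_1\|_\infty^2\le CQ/\varepsilon\le C\varepsilon^2,$$

where the last estimate uses $\int_{|k-k_*|<\rho}dk/m_1\le C/\varepsilon$. Multiply Eq. (6) by $w_1$ and by $w_2$, and note that $\langle w_1^3\rangle=0$. This gives

$$Q_1=2a\langle w_1^2w_2\rangle+b\langle w_1^4\rangle+O(\varepsilon Q),\qquad Q_2=a\langle w_1^2w_2\rangle+O(\varepsilon Q).\tag{27}$$

It follows that $Q\le2Q_1$ for small $\varepsilon$ and, by Eq. (19), that $\Sigma=\frac14Q_1[1+O(\varepsilon)]$.

The Cauchy–Schwarz inequality in the second relation (27) gives $Q_2\le a^2\langle w_1^2M^{-1}w_1^2\rangle+O(\varepsilon Q)$. The spectrum of $w_1^2$ lies within $2\rho$ of the points $(n,k)=(0,0)$ and $\pm(2,2k_*)$. Therefore

$$(1-\eta)\int\left(\lambda\delta|A|^2+\mu|A'|^2\right)d\xi\le2Q_1\le(1+\eta)\,g\int|A|^4d\xi,\tag{28}$$

where $\eta\to0$ if first $\delta\to0$ and then $\rho\to0$. Combining Eq. (28) with Eq. (26), in which $\lambda$ is replaced by $\lambda\delta$, proves the lower bound in Eq. (25).

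The same argument controls the momentum. Let $\bar k$ be the mean wave number of $A$. Replacing $A$ by $Ae^{-i\bar k\xi}$ lowers $\int|A'|^2d\xi$ by $\bar k^2\int|A|^2d\xi$ and preserves $|A|$. Since the two bounds on $\Sigma$ match, Eqs. (26) and (28) require $\bar k^2\int|A|^2d\xi=O(\eta\varepsilon^3)$. Also $\int|A|^2d\xi=O(\varepsilon)$, so $\bar k\int|A|^2d\xi=O(\sqrt\eta\,\varepsilon^2)$. By Eq. (21),

$$P-k_*N=\sum_n\int\frac{(n\nu+Vk)(k-nk_*)}{k^2}|\hat w_n|^2dk=o(\varepsilon^2).\tag{29}$$

Indeed, $w_2$ contributes $O(\varepsilon^3)$, and $w_1$ contributes a bounded multiple of $\bar k\int|A|^2d\xi$ plus $O(\varepsilon^3)$.

The quantization can now be carried out. Define

$$G(V,N)=\sup_\nu\left[N\nu-\Sigma(V,\nu)\right],\tag{30}$$

where $\nu_*<\nu\le\nu_0$ in Case I and $\nu>\nu_*$ in Case II. Put $N_0=\infty$ in Case II. In Case I put

$$N_0(V)=\frac{\inf_{\nu\ge\nu_0}\Sigma(V,\nu)}{\nu_0-\nu_*}>0 .\tag{31}$$

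By Eq. (24), $N_0\ge cV$ for $V\ge2$.

Let $0<N<N_0$. Since $0<\Sigma\le C\delta^{3/2}$ near the edge, the bracket in Eq. (30) tends to $N\nu_*$ as $\delta\to0$ and exceeds $N\nu_*$ for small $\delta$. It is below $N\nu_*$ at $\nu=\nu_0$ in Case I, and for large $\nu$ in Case II by Eq. (23). Thus the supremum is attained at an interior point $\nu$, and there

$$\Sigma(V,\nu)<N(\nu-\nu_*).\tag{32}$$

Let $w$ be any minimizer of the problem (18) at this frequency. Put $T(V',\nu')=\max_sS_{V',\nu'}(sw)$. The maximum in $s$ is nondegenerate, so $T$ is smooth near $(V,\nu)$. Its derivatives at this point are $P(w)$ and $N(w)$, by Eq. (21). Moreover, $T\ge\Sigma$, with equality at $(V,\nu)$. Hence $N\nu'-T(V,\nu')$ has a local maximum at $\nu'=\nu$, and this gives $N(w)=N$. By Eq. (22), $E-VP=G$.

Suppose that $w$ had the period $2\pi/j$ in $\theta$, with $j\ge2$. Then $w(\xi,\theta/j)$ would lie on the Nehari set for the frequency $j\nu$, with the same action. So $\Sigma(V,j\nu)\le\Sigma(V,\nu)$. If $j\nu$ is admissible in Eq. (30), this contradicts the maximality of $\nu$. Otherwise we are in Case I with $j\nu>\nu_0$, and it contradicts Eqs. (31) and (32). Hence $2\pi/\nu$ is the shortest period in time.

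The function $G$ is convex in $N$, being a supremum of linear functions. The difference $G-N\nu_*$ is positive and lower semicontinuous. Together with Eq. (23), this keeps the maximizing frequencies, locally in $(V,N)$, bounded and away from the edge. Therefore $G$ is locally Lipschitz and is differentiable almost everywhere. Near $(V,N)$ we have $G(V',N')\ge N'\nu-T(V',\nu)$, with equality at $(V,N)$. At every point of differentiability this implies

$$\frac{d\theta}{dt}=\nu=\frac{\partial G}{\partial N},\qquad P=-\frac{\partial G}{\partial V}.\tag{33}$$

Since $E=G+VP$, these are the Hamiltonian equations $dE=\nu\,dN+V\,dP$ written in Routh's form. At all admissible points, Eq. (30) also gives the bounds on the level spacing

$$\gamma\,\nu(N)\le G(V,N+\gamma)-G(V,N)\le\gamma\,\nu(N+\gamma),$$

where $\nu(N)$ is any maximizing frequency.

Finally, let $N\to0$ at fixed $V>0$. By Eq. (32) and the lower bounds on $\Sigma$, we have $\delta\to0$. Equations (25) and (32) then give $\varepsilon\le CN$. Maximizing in Eq. (30) with the help of Eq. (25), we find

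$$G=N\nu_*+\frac{g^2N^3}{3\lambda^3\mu}+o(N^3).$$

Equation (29) gives $P/N-k_*=o(N)$. Since $\nu_*=\omega(k_*)-Vk_*$ and $\omega'(k_*)=V$, it follows that $N\nu_*+VP=N\omega(P/N)+o(N^3)$. Thus

$$E=N\,\omega\!\left(\frac PN\right)+\Gamma N^3+o(N^3),\tag{34}$$

$$\Gamma=\frac{\sin^3\beta}{24\cos\beta\,(1+2\cos^2\beta)}\left(\frac{a^2}{V^2-1}+\frac{a^2}{6\sin^2\beta}+\frac{3b}4\right)^2,\tag{35}$$

with $\beta$ given by Eq. (7). The first term is the energy of free phonons, and the second is the nonlinear shift that binds them above the spectrum. Negative velocities follow by reflection.

**Result 3.** *Let $b\ge0$. For every $V>1$ and $0<N<N_0(V)$ there is a breather with velocity $V$ whose adiabatic invariant over its shortest period equals $N$. Since $N_0(V)\ge cV$ for $V\ge2$, every Bohr–Sommerfeld level is realized at all sufficiently large velocities. If $a=0$, every level is realized at every velocity by a breather without a kink. The spectrum of these breathers is $E-VP=G(V,N)$, and Eqs. (33) hold almost everywhere. As $N\to0$ at fixed $V\ne0$, the spectrum is given by Eqs. (34) and (35).*

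The integrable case provides an independent check. For $a^2=9$ and $b=0$, the exact formulas of [8] give, to leading order as $\alpha\to0$,

$$N=\tfrac43\alpha\sin\beta\,(1-4\cos^2\beta),\qquad \nu-\nu_*=\tfrac12\alpha^2\tan\beta\,(1+2\cos^2\beta).$$

In this case $g=\frac32(1+2\cos^2\beta)/[\sin^2\beta\,(1-4\cos^2\beta)]$. The two formulas then combine into $\nu-\nu_*=3\Gamma N^2$, in agreement with Eqs. (33)–(35).

## Conclusion

The results can be summarized as follows.

1. Exact breathers of the Boussinesq equation do not depend on its integrability. With a positive quartic anharmonicity of any size, they exist for all velocities and periods of the Tajiri–Murakami solution, and also beyond the boundary found in [8].

2. The emergence of breathers from the external localized mode is a general property. It takes place for every smooth potential and every kink satisfying Eq. (12). This includes all power laws and both signs of the quartic term.

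3. The modified Boussinesq equation has exact breathers that carry no kink. They exist at every velocity and for every frequency above the edge of the continuous spectrum.

4. For $b\ge0$ we have constructed breathers with prescribed velocity and adiabatic invariant. Their quasiclassical spectrum is the Legendre transform (30), it obeys the Hamiltonian equations (33), and for small $N$ it has the explicit form (34), (35).

5. Some questions remain open. We have not proved that the minimizers are unique, or that for $b=0$ they coincide with the explicit solution. The family of Result 3 need not exhaust the breathers. Outside this family we have not excluded that the shortest period is an integer fraction of $2\pi/\nu$. No claim is made about stability, since the Cauchy problem is ill-posed, or about the discrete chain, whose dispersion law is different.

## References

1. A.M. Kosevich and A.S. Kovalev, Sov. Phys. JETP **40**, 891 (1975).
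2. H. Segur and M.D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987).
3. R.S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
4. V.E. Zakharov, Sov. Phys. JETP **38**, 108 (1974).
5. R. Hirota, J. Math. Phys. **14**, 810 (1973).
6. M. Tajiri and Y. Murakami, J. Phys. Soc. Jpn. **58**, 3585 (1989).
7. C. Charlier and J. Lenells, *Direct and inverse scattering for the Boussinesq equation with solitons*, arXiv:2302.14593.
8. M.M. Bogdan and O.V. Charkina, *Quasiclassical quantization of the Boussinesq breather emerging from the kink localized mode*, Low Temp. Phys. (2025), arXiv:2502.14695.
9. A. de Bouard and J.-C. Saut, Ann. Inst. H. Poincaré C **14**, 211 (1997).
10. Y. Yamazaki, arXiv:1710.10115; H. Borluk, G. Bruell, and D. Nilsson, arXiv:2109.08731.
11. S. Terracini, N. Tzvetkov, and N. Visciglia, Anal. PDE **7**, 73 (2014).
12. S. Dovetta, E. Serra, and P. Tilli, arXiv:2107.08655; C. De Coster, S. Dovetta, D. Galant, and E. Serra, arXiv:2411.10317.
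13. B. Simon, Ann. Phys. **97**, 279 (1976).
14. J.P. Albert, Commun. Partial Differ. Equ. **17**, 1 (1992).
15. J. Pejsachowicz and N. Waterstraat, *Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type*, arXiv:1307.1043; see also P.M. Fitzpatrick, J. Pejsachowicz, and L. Recht, J. Funct. Anal. **162**, 52 (1999).
16. B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).
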